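# Packing measure of slices of self-similar sets without absolute continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orponen proved that typical line sections of a rotation-free, strongly separated planar self-similar set of dimension $s>1$ have infinite $(s-1)$-dimensional packing measure, provided the projected measure is absolutely continuous and a mild geometric condition holds. We remove absolute continuity, in all dimensions and codimensions. For slices through typical points we obtain infinite measure for a logarithmically smaller gauge, with an optimal series test. For Lebesgue-typical slices we prove a zero–infinity law, and use it to answer Orponen's question about singular projections. We also prove the almost-every-direction statement for all strongly separated planar self-similar sets of dimension $s>1$, with arbitrary rotations and reflections, and for large classes in higher dimensions.

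## 1. Introduction

### Setting

Let $K\subset\mathbb R^d$ be the attractor of similarities
$$\psi_i(x)=\rho_iO_ix+b_i,\qquad 0<\rho_i<1,\quad O_i\in O(d),\quad 1\le i\le q.$$
We always assume *strong separation*: the sets $\psi_iK$ are disjoint. We call $K$ *homothetic* if all $O_i$ are the identity. Let $s=\dim K$, fix an integer $1\le m<s$, and put
$$\alpha=s-m.$$
Let $\mu$ be the normalised restriction of $\mathcal H^s$ to $K$. For an $m$-dimensional subspace $V$ with orthogonal projection $\pi=\pi_V$, write
$$F=\pi K,\qquad \nu=\nu_V=\pi\mu,\qquad K_t=K\cap\pi^{-1}\{t\}.$$
Lebesgue measure is denoted by $|\cdot|$.

A typical slice can mean $K_t$ for $\nu$-a.e. $t$, that is, the slice through $\mathcal H^s$-a.e. point of $K$. It can also mean $K_t$ for Lebesgue-a.e. $t\in F$. The two notions agree when $K$ is homothetic and $\nu$ is absolutely continuous [PSS].

Call $h:[0,\infty)\to(0,\infty)$ *admissible* if it is non-increasing and $h(2y)\ge c\,h(y)$ for some $c>0$ and all $y$. Its gauge is
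$$g(r)=r^\alpha h(\log(1/r)),\qquad 0<r\le 1.$$
The packing premeasure $P_0^g(A)$ is the limit, as $\eta\to0$, of the supremum of $\sum g(r_j)$ over disjoint closed balls centred in $A$ with radii $r_j\le\eta$. The packing measure is $\mathcal P^g(A)=\inf\{\sum P_0^g(A_j):A\subset\bigcup A_j\}$. For $h\equiv1$ we write $P_0^\alpha$ and $\mathcal P^\alpha$.

### Previous results

Following Kempton's work on the Hausdorff measure of slices [Ke], Orponen [Or] treated homothetic planar sets. He proved that $\mathcal P^{s-1}(K_t)=\infty$ for a.e. $t\in F$ under two hypotheses:

* **(A)** $\nu$ is absolutely continuous;
* **(B′)** the slice over $\min F$ or over $\max F$ meets only one of the sets $\psi_iK$.

He asked whether the conclusion can hold for Lebesgue-a.e. $t\in F$ when $\nu$ is singular.

Rapaport [Ra] allowed rotations and all $d,m$. For a.e. $V$ he proved that $\nu$-typical slices have positive $\mathcal P^\alpha$-measure. He showed that the measure is infinite if the projected densities are not essentially bounded away from zero, and verified this for $m=1$ and $s>2$. That verification covers no planar set and no $m>1$.

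More is known about dimension. For homothetic $K$ with $\dim\nu<m$, dimension conservation [Fu, FH] shows that $\nu$-typical slices have dimension greater than $\alpha$. For certain carpets in rational directions, Lebesgue-typical slices have dimension less than $\alpha$ [MS, BR]. When $d\ge3$ and the rotations generate a dense subgroup of $SO(d)$, Jin and Sahlsten [JS] proved that Lebesgue-typical slices have Hausdorff dimension $\alpha$ for every $V$. Such results do not decide the measure of a slice whose dimension equals $\alpha$.

### New results

For homothetic $K$ we use the following condition.

* **(I)** Some slice consists of a single point, which is the fixed point of a composition $\psi_{i_1}\circ\dots\circ\psi_{i_k}$, $k\ge1$.

It follows from (B′). It also holds whenever $\pi$ is injective on the fixed points of $\psi_1,\dots,\psi_q$ (see §2). In the plane it therefore holds in all but finitely many directions.

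**Theorem 1.** *Let $K$ be homothetic and assume (I). If $h$ is admissible and*
$$\sum_{n\ge1} h(n)^{s/\alpha}=\infty, \tag{1}$$
*then $\mathcal P^g(K_t)=\infty$ for $\nu$-a.e. $t$. In particular, this holds for $g(r)=r^\alpha(\log(1/r))^{-\alpha/s}$, $r$ small.*

*The test is optimal. There is a planar example satisfying (A) and (B′) in which $\mathcal P^g(K_t)=0$ a.e. for every admissible $h$ that fails (1).*

Thus Orponen's theorem, read with respect to $\nu$, holds without (A), in every dimension, and with a stronger conclusion. For the gauge $r^\alpha$ we can also drop (I) and identify the exceptions.

**Theorem 2.** *Let $K$ be homothetic and $|F|>0$. If $\nu$ has a density essentially bounded away from zero on $F$, then $\mathcal P^\alpha(K_t)<\infty$ for $\nu$-a.e. $t$. In every other case $\mathcal P^\alpha(K_t)=\infty$ for $\nu$-a.e. $t$.*

For Lebesgue-typical slices, we replace (A) by a necessary and sufficient condition. Let $N(A,r)$ be the least number of balls of radius $r$ covering $A$, and put
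$$Q(t)=\int_0^1N(K_t,r)\,r^{\alpha}\,\frac{dr}r .$$

**Theorem 3.** *Let $K$ be homothetic, assume (I), and let $|F|>0$. Exactly one of the following holds:*

1. *$Q(t)<\infty$ and $\mathcal P^\alpha(K_t)=0$ for Lebesgue-a.e. $t\in F$;*
2. *$Q(t)=\infty$ and $\mathcal P^\alpha(K_t)=\infty$ for Lebesgue-a.e. $t\in F$.*

*Hypothesis (A) implies the second alternative.*

Both alternatives occur for singular projections. Let $\mathcal C$ be the middle-thirds Cantor set.

**Theorem 4.** *Let $K=\mathcal C\times\mathcal C$ and $\pi(x,y)=x+ay$ with $a\in[1/3,1]$, so that $F=[0,1+a]$.*

1. *For a residual set of $a$, the measure $\nu$ is singular and $\mathcal P^{s-1}(K_t)=\infty$ for Lebesgue-a.e. $t\in F$.*
2. *Suppose that $a$ is irrational, that its ternary digits eventually lie in $\{0,1\}$, and that $o(\log n)$ of its first $n$ digits are non-zero. Then $\mathcal P^{s-1}(K_t)=0$ for Lebesgue-a.e. $t$. An example is $a=\sum_{j\ge1}3^{-j!}$.*

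Part 1 answers Orponen's question affirmatively.

Finally, we allow rotations. For a word $w=i_1\dots i_n$ write $\psi_w=\psi_{i_1}\circ\dots\circ\psi_{i_n}$, with ratio $\rho_w$ and orthogonal part $O_w$, and put $K_w=\psi_wK$. Let
$$\Gamma_n=\{O_w:\ |w|=n,\ K_w\text{ contains an extreme point of }\operatorname{conv}K\}.$$

* **(S)** $\#\Gamma_n=e^{o(n)}$.

If the $O_i$ generate a virtually abelian group, then $\#\Gamma_n$ grows at most polynomially. In particular, **(S) holds for every planar system.**

**Theorem 5.** *Let the $O_i$ be arbitrary.*

1. *Assume (S), and let $0\le\gamma<\alpha/s$ and $h(y)=(1+y)^{-\gamma}$. For a.e. $V$ we have $\mathcal P^g(K_t)=\infty$ for $\nu_V$-a.e. $t$.*
2. *Assume $s>m+1$. For a.e. $V$ we have $\mathcal P^\alpha(K_t)=\infty$ for $\nu_V$-a.e. $t$.*
3. *Assume (S) or $s>m+1$. If $d\ge3$ and the $O_i$ generate a dense subgroup of $SO(d)$, then for every $V$ we have $\mathcal P^\alpha(K_t)=\infty$ for Lebesgue-a.e. $t\in\pi_VK$.*

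I do not know whether (S) always holds. Systems failing (S) with $m<s\le m+1$, if any exist, are not covered. Strong separation cannot be weakened to the open set condition: all non-vertical line sections of $\mathcal C\times[0,1]$ have finite $\mathcal P^{s-1}$-measure.

## 2. Preliminaries

Identify points of $K$ with their codings. Write $x|n$ for the first $n$ letters of $x$, and $\sigma$ for the shift. Then $\mu$ is the Bernoulli measure with $\mu(K_w)=p_w:=\rho_w^s$. Put $\delta=\min_{i\ne j}\operatorname{dist}(K_i,K_j)$, so that
$$\operatorname{dist}(K_w,K\setminus K_w)\ge\delta\rho_w. \tag{2}$$
If $r\asymp\rho_w$ and $w$ is long, admissibility gives $g(r)\asymp\rho_w^\alpha h(|w|)$.

Let $\mu=\int\mu_t\,d\nu(t)$ be the disintegration over $\pi$, and define
$$J_n(x)=\rho_{x|n}^{-\alpha}\,\mu_{\pi x}(K_{x|n}).$$
This is positive for $\mu$-a.e. $x$. As in [Ra], we get lower bounds from lower densities of $\mu_t$.

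**Lemma 6.** *If $\liminf_n J_n/h(n)=0$ $\mu$-a.e., then $\mathcal P^g(K_t)=\infty$ for $\nu$-a.e. $t$.*

*Proof.* Apply (2) with the radii $\delta\rho_{x|n}/3$. For $\nu$-a.e. $t$, the set
$$A=\{x\in K_t:\liminf_{r\to0}\mu_t(B(x,r))/g(r)=0\}$$
has full $\mu_t$-measure. Let $A'\subset A$ have positive outer measure, and let $\varepsilon>0$. Vitali's theorem for Radon measures [Ma1, Theorem 2.8] covers almost all of $A'$ by disjoint, arbitrarily small balls centred in $A'$ with $\mu_t(B(x,r))\le\varepsilon g(r)$. Letting $\varepsilon\to0$ gives $P_0^g(A')=\infty$. Every countable cover of $K_t$ has a member containing such an $A'$. ∎

Let $\mathcal T_t=\{w:K_w\cap K_t\neq\emptyset\}$. An *antichain* is a finite set of words, none of which is a prefix of another.

**Lemma 7.** *For every $t$,*
$$\mathcal P^g(K_t)\lesssim\lim_{n\to\infty}\ \sup_{\mathcal A}\sum_{w\in\mathcal A}\rho_w^\alpha h(|w|),$$
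*where $\mathcal A$ ranges over antichains in $\mathcal T_t$ whose words have length at least $n$.*

*Proof.* To a small ball $B(x,r)$ with $x\in K_t$, assign the shortest prefix $w$ of $x$ with $\operatorname{diam}K_w\le r$. Then $K_w\subset B(x,r)$ and $\rho_w\asymp r$. Disjoint balls give incomparable words. ∎

**From here through §6, $K$ is homothetic.** Put $\varphi_i(t)=\rho_it+\pi b_i$. Then $\pi\psi_i=\varphi_i\pi$ and $\nu=\sum p_i\varphi_i\nu$. The absolutely continuous part of $\nu$ satisfies the same equation. By uniqueness of its probability solution, $\nu$ is either absolutely continuous or singular.

**The cocycle.** For $x\in K_w$ with $|w|=n$ we have $J_n(x)=\rho_w^m\frac{d(\varphi_w\nu)}{d\nu}(\pi x)$. The chain rule for $\varphi_{wv}\nu\ll\varphi_w\nu\ll\nu$ gives
$$J_{n+k}=J_n\cdot(J_k\circ\sigma^n)\qquad\mu\text{-a.e.} \tag{3}$$
Let $\chi=-\sum p_i\log\rho_i$, and let $H\le\log q$ be the conditional entropy of the first letter of $x$ given $\pi x$. The Feng–Hu formula [FH, Theorem 2.8], applied to the Bernoulli measure $\mu$ of entropy $s\chi$, says that $\dim\nu=(s\chi-H)/\chi$. Hence $\log J_1$ is integrable and
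$$\int-\log J_1\,d\mu=H-\alpha\chi=(m-\dim\nu)\chi\ge0. \tag{4}$$

**The transfer operator.** For functions on $F$, extended by zero, put
$$\mathcal Lu(t)=\sum_i\rho_i^\alpha u(\varphi_i^{-1}t).$$
This positive operator preserves Lebesgue integrals, since $\sum\rho_i^{\alpha+m}=1$. If $\nu$ has density $f$, then $\mathcal Lf=f$. Iterating, for a.e. $t$ and every antichain $\mathcal A$,
$$\sum_{w\in\mathcal A}\rho_w^\alpha f(\varphi_w^{-1}t)\le f(t). \tag{5}$$

**Condition (I).** Let $x_i$ be the fixed point of $\psi_i$, and let $t$ be an extreme point of $\operatorname{conv}F$. If $t\in\varphi_iF$, then $t=(1-\rho_i)\pi x_i+\rho_it'$ with $t'\in F$, which forces $t=\pi x_i$. If this happens for only one index $l$, then $K_t=\psi_lK_t$, so $K_t=\{x_l\}$. This proves both sufficient conditions for (I) stated in §1.

When (I) is assumed, we pass to an iterate of the system so that the composition in (I) is a single map $\psi_l$. The point $\pi x_l$ then lies outside the compact sets $\varphi_iF$, $i\ne l$. Fix $N_0\ge1$ with
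$$\varphi_l^{N_0}F\cap\varphi_iF=\emptyset\qquad(i\ne l). \tag{6}$$
The idea of exploiting long runs of such a letter $l$ comes from [Or].

## 3. Proof of Theorem 1

Put
$$S_n=-\frac s\alpha\log J_n,\qquad a_n=-\frac s\alpha\log h(n),\qquad \lambda=-\log p_l.$$
By (3) and (4), $S_n$ is the Birkhoff sum of an integrable function $S_1$ with non-negative mean. By (6), the slice through a point of $K_{l^{N_0+1}}$ is contained in $K_l$. Therefore
$$S_1=-\lambda\quad\text{a.e. on }K_{l^{N_0+1}}. \tag{7}$$
The sequence $a_n$ is non-decreasing, $\sum e^{-a_n}=\infty$, and admissibility gives
$$a_n-a_k\lesssim 1+\log(n/k)\qquad(n\ge k\ge1). \tag{8}$$
By Lemma 6 it suffices to prove that $\sup_{n\ge0}(S_n-a_n)=\infty$ a.e. The idea is that long runs of $l$ make $S_n$ fall, and a sum with non-negative mean must compensate for these falls.

Suppose that the supremum is finite on a set of positive measure. Since $a_n$ is non-decreasing, (3) shows that finiteness is preserved a.e. when a word is prepended to $x$. Fix a letter $b\ne l$. There are then a constant $C$ and a set $G\subset K_{l^{N_0}b}$ of positive measure such that
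$$S_n\le C+a_n\quad\text{on }G,\text{ for all }n\ge0. \tag{9}$$

**Step 1: inducing.** Let $R$ be the first return time to $G$, let $T=\sigma^R$, and let $R_k$ be the $k$-th return time. Write $\mathbb P$ and $\mathbb E$ for probability and expectation under $\mu|_G/\mu(G)$, which is $T$-invariant. Kac's formula says that
$$\int u\,d\mu=\int_G\sum_{n=0}^{R-1}u\circ\sigma^n\,d\mu\qquad(u\in L^1(\mu)). \tag{10}$$
Thus $R$ and $\Phi:=S_R$ are integrable, and $\mathbb E\Phi\ge0$.

Let $L(x)\ge0$ be the length of the terminal run of the letter $l$ in $x|R(x)$. Since $Tx$ begins with $l^{N_0}$, (7) gives
$$S_{R-L}=\Phi+\lambda L. \tag{11}$$

Let $A\subset G$ be measurable and $j\ge1$. The sets $\psi_l^iG$, $i\ge1$, are disjoint from $G$. So for $0\le n<R(x)$, we have $\sigma^nx\in\psi_l^jA$ exactly when $n=R(x)-j$, $L(x)\ge j$ and $Tx\in A$. Applying (10) to the indicator of $\psi_l^jA$ yields
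$$\mathbb P(L\ge j,\ Tx\in A)=e^{-\lambda j}\,\mathbb P(A).$$
Hence $L$ is geometric and independent of $Tx$. With $c_0=\lambda e^{-2\lambda}$,
$$\mathbb E(\lambda L-y)_+\ge\lambda\,\mathbb P(L\ge\lceil y/\lambda\rceil+1)\ge c_0e^{-y}\qquad(y\ge0). \tag{12}$$

**Step 2: a lower bound for an expected maximum.** We use a backward recursion of the kind familiar from queueing theory. Fix $M\ge1$ and define integrable functions on $G$ by $U_M=-a_M$ and
$$U_k=\max\{-a_k,\ \ \Phi+\lambda L-a_{k+1},\ \ \Phi+U_{k+1}\circ T\}\qquad(0\le k<M).$$
Then
$$U_k\ge\Phi+U_{k+1}\circ T+\big(\lambda L-a_{k+1}-U_{k+1}\circ T\big)_+ .$$
The variable $a_{k+1}+U_{k+1}\circ T$ is non-negative and independent of $L$. Put $u_k=\mathbb EU_k$. From $\mathbb E\Phi\ge0$, (12) and Jensen's inequality,
$$u_k\ge u_{k+1}+c_0e^{-a_{k+1}}\,\mathbb Ee^{-U_{k+1}}\ge u_{k+1}+c_0e^{-a_{k+1}-u_{k+1}}.$$
Using $e^y\ge1+y$ gives $e^{u_k}\ge e^{u_{k+1}}+c_0e^{-a_{k+1}}$. Consequently
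$$e^{u_0}\ge c_0\sum_{k=1}^Me^{-a_k}\longrightarrow\infty\qquad(M\to\infty). \tag{13}$$

**Step 3: an upper bound.** Unfold the recursion and use (11). The function $U_0$ is the maximum of $-a_0$ and of terms $S_n-a_k$ with $1\le k\le M$ and $n\le R_k$. By (8) and (9),
$$U_0\le C'(1+\log R^*),\qquad R^*=\sup_{k\ge1}R_k/k,$$
where $C'$ does not depend on $M$. The maximal ergodic inequality gives $\mathbb P(R^*>y)\le\mathbb ER/y$, so $\log R^*$ is integrable. Thus $u_0$ is bounded above independently of $M$, contradicting (13). This proves the first assertion.

**Optimality.** For $i\in\{0,\dots,4\}$ and $j\in\{0,1\}$, let
$$\psi_{i,j}(x,y)=\tfrac15\big(x+i+j,\ \ y+j+2((i+j)\bmod2)\big).$$
These ten maps send $[0,\frac54]\times[0,\frac34]$ to disjoint subrectangles. Indeed, if two of them have the same vertical digit, their horizontal digits differ by at least $2$. Take $\pi(x,y)=x$. Then $\alpha=\log2/\log5$, $F=[0,\frac54]$, and (B′) holds.

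The measure $\nu$ is the law of $X+Y$, where $X$ is uniform on $[0,1]$ and $Y=\sum j_k5^{-k}$ is independent of $X$, with independent fair digits $j_k\in\{0,1\}$. Its density satisfies
$$f(t)=\mathbb P(t-1\le Y\le t)\gtrsim\operatorname{dist}(t,\partial F)^\alpha\qquad(t\in F).$$

Suppose that the series in (1) converges. Fix $\Lambda\in\mathbb N$ and put $E_n=\{t\in F:f(t)<\Lambda h(n)\}$. Since $1+1/\alpha=s/\alpha$,
$$\int\sum_nh(n)\,\mathcal L^n1_{E_n}=\sum_nh(n)|E_n|\lesssim_\Lambda\sum_nh(n)^{s/\alpha}<\infty .$$
Split an antichain in Lemma 7 according to whether $\varphi_w^{-1}t\in E_{|w|}$. By (5), its sum is at most
$$f(t)/\Lambda+\sum_{k\ge n}h(k)\,\mathcal L^k1_{E_k}(t).$$
Letting $n\to\infty$ and then $\Lambda\to\infty$ gives $\mathcal P^g(K_t)=0$ a.e. ∎

## 4. Proof of Theorem 2

If $\nu$ has a density $f\ge c>0$ on $F$, then (5) and Lemma 7 give $\mathcal P^\alpha(K_t)\lesssim f(t)/c<\infty$ a.e.

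For the other assertion, put $\zeta=-\log J_1$ and $u=\sup_{n\ge0}(-\log J_n)\ge0$. By (3),
$$u=\max(0,\zeta+u\circ\sigma).$$
By ergodicity, $u$ is infinite a.e. or finite a.e. In the first case Lemma 6 gives $\mathcal P^\alpha(K_t)=\infty$ for $\nu$-a.e. $t$. We show that in the second case $\nu$ has a density bounded below on $F$.

We have $u-u\circ\sigma\ge\zeta$. The functions $\min(u,M)-\min(u,M)\circ\sigma$ have integral zero and are at least $-|\zeta|$. Fatou's lemma gives $\int(u-u\circ\sigma)\,d\mu\le0$. By (4), this forces $u-u\circ\sigma=\zeta$ a.e. Therefore
$$J_n=e^{u\circ\sigma^n-u}\le e^{u\circ\sigma^n}.$$
For every word $w$ we obtain
$$\nu(\varphi_wF)\ge\nu\{t:\mu_t(K_w)>0\}=\int_{K_w}\frac{d\mu(x)}{\mu_{\pi x}(K_w)}\ge\rho_w^{m}\int e^{-u}\,d\mu .$$
Every ball $B(t,r)$ with $t\in F$ and $r\le1$ contains a set $\varphi_wF$ with $\rho_w\gtrsim r$. Thus $\nu(B(t,r))\gtrsim r^m$. By differentiation, the absolutely continuous part of $\nu$ has density bounded below a.e. on $F$. Since $|F|>0$, this part is non-zero, and so it is all of $\nu$. ∎

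## 5. Proof of Theorem 3

The following density argument is standard; compare [PSS].

**Lemma 8.** *If $A\subset F$ is measurable and $\varphi_iA\subset A$ for all $i$, then $|A|=0$ or $|F\setminus A|=0$.*

*Proof.* Each ball $B(t,r)$ with $t\in F$ and $r\le1$ contains a set $\varphi_wA\subset A$ with $\rho_w\gtrsim r$. If $|A|>0$, then $F\setminus A$ therefore has no density point. ∎

By strong separation, for $r<1$ the number $N(K_t,r)$ is comparable to the number of $w\in\mathcal T_t$ with $\rho_w\le r<\rho_{w^-}$. Here $w^-$ is $w$ without its last letter. Integrating in $r$ gives, for $t\in F$,
$$Q(t)\asymp\widetilde Q(t):=\sum_{w\in\mathcal T_t}\rho_w^\alpha=\sum_{n\ge0}\mathcal L^n1_F(t).$$
Since $\widetilde Q(\varphi_it)\ge\rho_i^\alpha\widetilde Q(t)$, Lemma 8 shows that $Q$ is finite a.e. or infinite a.e. on $F$. Wherever $Q(t)<\infty$, Lemma 7 gives $\mathcal P^\alpha(K_t)=0$.

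We use Hopf's decomposition for the positive contraction $\mathcal L$ of $L^1(F)$ [Kr, §3.1]. Since $1_F$ is strictly positive on $F$, the conservative part is $\{\widetilde Q=\infty\}$. The theorem states that for every non-negative $v\in L^1(F)$,
$$\sum_{n\ge0}\mathcal L^nv\in\{0,\infty\}\ \text{ a.e. on }\{\widetilde Q=\infty\},\qquad \sum_{n\ge0}\mathcal L^nv<\infty\ \text{ a.e. elsewhere.} \tag{14}$$
Under (A), take $v=f=\mathcal Lf$. Then $Q=\infty$ a.e. on $\{f>0\}$, and hence a.e. on $F$.

Now assume $Q=\infty$ a.e. on $F$. Define
$$W(t)=\sup\Big\{\sum_{w\in\mathcal A}\rho_w^\alpha:\ \mathcal A\subset\mathcal T_t\text{ an antichain}\Big\}.$$
The empty word shows that $W\ge1$ on $F$. Combining antichains from the first-level subtrees shows that $W\ge\mathcal LW$. By Lemma 8, $W$ is finite a.e. or infinite a.e. on $F$.

Suppose it is finite a.e., and put $D=W-\mathcal LW\ge0$. Telescoping gives $\sum_n\mathcal L^nD\le W<\infty$. Applying (14) to $\min(D,1)$ gives $D=0$ a.e. By (6), the identity $W=\mathcal LW$ implies
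$$W(\varphi_l^kt)=\rho_l^{k\alpha}W(t)\qquad\text{for all }k\text{ and a.e. }t\in\varphi_l^{N_0}F.$$
This contradicts $W\ge1$. Hence $W=\infty$ a.e. on $F$.

For a.e. $t\in F$ we thus have $W(\varphi_w^{-1}t)=\infty$ for every $w\in\mathcal T_t$. Fix such $t$ and $w$. There are antichains in $\mathcal T_t$, consisting of extensions $v$ of $w$, with $\sum\rho_v^\alpha$ arbitrarily large. This remains true after discarding the finitely many words below any given length. By (2), balls of radius $\delta\rho_v/3$ centred in the sets $K_v\cap K_t$ are disjoint. Therefore
$$P_0^\alpha(K_w\cap K_t)=\infty\qquad(w\in\mathcal T_t).$$

We finish with the Baire argument of [Or]. If $K_t\subset\bigcup A_j$, then some $\overline{A_j}$ contains a non-empty set $K_w\cap K_t$. So $P_0^\alpha(A_j)=P_0^\alpha(\overline{A_j})=\infty$, and $\mathcal P^\alpha(K_t)=\infty$. ∎

## 6. Proof of Theorem 4

The map $\pi$ is a constant multiple of an orthogonal projection, so the preceding results apply. The projected maps are $t\mapsto(t+e)/3$ with $e\in\{0,2a,2,2+2a\}$. For $1/3\le a\le1$, their images of $[0,1+a]$ have union $[0,1+a]$. Thus $F=[0,1+a]$. The slice over $0$ is the origin, so (I) holds.

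Write $\nu_a$ for $\nu$. It is the law of $\tau=X+aY$, where $X$ and $Y$ are independent and have independent fair ternary digits in $\{0,2\}$. Put $c_n=\mathbb Ee^{2\pi i3^n\tau}$. Then
$$|c_n|=\prod_{j\in\mathbb Z,\ j<n}|\cos(2\pi3^j)|\,|\cos(2\pi3^ja)|. \tag{15}$$

**Part 1.** Residual singularity is a known phenomenon [NPS, SV]; we include the short argument. If $a$ is a triadic rational, no factor in (15) vanishes, and all factors with large $j$ equal $1$. So $c_n\not\to0$. Hence $\nu_a$ is not absolutely continuous, and is therefore singular. The set of singular parameters is
$$\bigcap_{k\ge1}\{a:\ \nu_a(U)>1-1/k\text{ for some open }U\text{ with }|U|<1/k\}.$$
Since $a\mapsto\nu_a$ is weakly continuous, this is a $G_\delta$ set, and we have just seen that it is dense.

Next, the functions
$$I_n(a)=\int_0^{1+a}\Big(\sum_{k=0}^n\mathcal L^k1_F(t)\Big)^{-1}dt$$
are continuous. Indeed, the sum is at least $1$, and is a fixed linear combination of indicators of intervals whose endpoints depend continuously on $a$. They decrease to $\int_F\widetilde Q^{-1}$. Hence
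$$\{a:Q=\infty\text{ a.e. on }F\}=\bigcap_k\bigcup_n\{a:I_n(a)<1/k\}$$
is a $G_\delta$ set. By Theorem 3 it contains every $a$ for which $\nu_a$ is absolutely continuous. By Marstrand's projection theorem this is a.e. $a$, so the set is dense. Intersect the two dense $G_\delta$ sets and apply Theorem 3.

**Part 2.** Let $Z(n)=o(\log n)$ count the non-zero digits among the first $n$ ternary digits of $a$. Write $\{y\}$ for the fractional part of $y$. Summing the contribution of each digit gives
$$\sum_{j<n}\{3^ja\}\lesssim1+Z(n)\quad(n\ge1),\qquad \sum_{j<n}\{3^ja\}\lesssim3^n\quad(n\le0). \tag{16}$$
For large $j$, the number $\{3^ja\}$ lies in $[0,\frac16]\cup[\frac13,\frac12]$. On this set $|\cos2\pi y|\ge e^{-Cy}$. No factor in (15) vanishes, because $a$ is irrational. Therefore
$$|c_n|\ge e^{-C'(1+Z(n))}=n^{-o(1)}.$$

Define the $1$-periodic function
$$\Xi_N(t)=\sum_{n=1}^N\operatorname{Re}\Big(\frac{\overline{c_n}}{|c_n|}\,e^{2\pi i3^nt}\Big).$$
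Its mean on $[0,1]$ is zero, whereas $\mathbb E\,\Xi_N(\tau)=\sum_{n\le N}|c_n|\ge3N^{3/4}$ for large $N$.

McDiarmid's inequality [Mc] says that a function of independent variables, which changes by at most $d_k$ when the $k$-th variable changes, deviates from its mean by at least $y$ with probability at most $2\exp(-2y^2/\sum d_k^2)$. By passage to the limit it applies to continuous functions of infinitely many digits.

By (16), changing the $k$-th digit of $Y$ changes $\Xi_N(\tau)$ by at most
$$4\pi\sum_{n=1}^N\{3^{n-k}a\}\lesssim(1+Z(N))\min(1,3^{N-k}).$$
The same bound holds for the digits of $X$. It also holds for the ternary digits of $t$ in $\Xi_N(t)$, with $t$ uniform on $[0,1]$. In both settings $\sum d_k^2\lesssim N\log^2N$, so a deviation of $N^{3/4}$ has probability at most $2\exp(-c\sqrt N/\log^2N)$. With $E_N=\{t\in F:\Xi_N(t)\le N^{3/4}\}$, we obtain
$$\sum_N|F\setminus E_N|<\infty,\qquad\sum_N\nu_a\{\Xi_N\le2N^{3/4}\}<\infty. \tag{17}$$

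The Lipschitz constant of $\Xi_N$ is $O(3^N)$. So for large $N$, every interval $\varphi_wF$ with $|w|=N$ that meets $E_N$ lies in $\{\Xi_N\le2N^{3/4}\}$. It follows that
$$\int_{E_N}\mathcal L^N1_F\le|F|\sum_{|w|=N,\ \varphi_wF\cap E_N\ne\emptyset}p_w\le2\,\nu_a\{\Xi_N\le2N^{3/4}\}.$$
By (17), $\sum_N1_{E_N}\mathcal L^N1_F<\infty$ a.e., and a.e. $t\in F$ belongs to all but finitely many $E_N$. Thus $Q<\infty$ a.e., and Theorem 3 applies. ∎

## 7. Proof of Theorem 5

Since $\mu(B(x,r))\lesssim r^s$, the measure $\mu$ has finite energy of every order less than $s$. The standard projection estimates ([Ma1, Theorem 9.7], [Ma2, Chapter 5]) give the following. For a.e. $V$, the measure $\nu_V$ has a density $f_V$, which lies in the Sobolev space $H^\beta(V)$ for all $0\le\beta<\alpha/2$. Moreover,
$$\int\|f_V\|_2^2\,dV<\infty, \tag{18}$$
where $dV$ is the invariant probability measure on the Grassmannian.

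Put $V_w=O_w^{-1}V$ and
$$\Theta(x,V)=\liminf_{r\to0}\frac{\nu_V(B(\pi_Vx,r))}{|B(\pi_Vx,r)|}.$$
If $\nu_V$ is absolutely continuous, then $\Theta(x,V)=f_V(\pi_Vx)\in(0,\infty)$ for $\mu$-a.e. $x$, and $\int\Theta(x,V)\,d\mu(x)=\|f_V\|_2^2$.

The measure $\pi_V(\mu|_{K_w})$ is $p_w$ times a similar copy of $\nu_{V_w}$, with ratio $\rho_w$. So if $\nu_V$ is absolutely continuous, so is every $\nu_{V_w}$. Dividing densities gives Rapaport's formula [Ra]:
$$J_n(x)=\frac{\Theta(\sigma^nx,V_{x|n})}{\Theta(x,V)}\qquad\text{for }\mu\text{-a.e. }x. \tag{19}$$
We must therefore find places where $\Theta$ is small. With rotations, the convex hull need not have a corner. The next estimate serves in place of one.

For $\theta\in\mathbb R^d$ let
$$H_i(\theta)=\max_{x\in K_i}\langle x,\theta\rangle,\qquad \operatorname{gap}(\theta)=\min_{i\ne j}|H_i(\theta)-H_j(\theta)|.$$

**Lemma 9.** *The set of unit vectors $\theta$ with $\operatorname{gap}(\theta)<\varepsilon$ has surface measure $O(\varepsilon)$.*

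*Proof.* Each $H_i$ is convex and Lipschitz. Wherever it is differentiable, its gradient is the maximising point, which lies in $K_i$. So for $i\ne j$, the function $u=H_i-H_j$ satisfies $|\nabla u|\ge\delta$ a.e., and $\Delta u$ is a locally finite signed measure.

Let $\omega\ge0$ be smooth, compactly supported and equal to $1$ on the unit ball $B$. Put $u_\varepsilon=\max(-\varepsilon,\min(u,\varepsilon))$. Integration by parts, justified by mollifying the Lipschitz function $\omega u_\varepsilon$, gives
$$\delta^2\,|B\cap\{|u|<\varepsilon\}|\le\int\omega\,\nabla u_\varepsilon\cdot\nabla u=-\int u_\varepsilon\nabla\omega\cdot\nabla u-\int\omega u_\varepsilon\,d(\Delta u)\lesssim\varepsilon .$$
By homogeneity, $B\cap\{|u|<\varepsilon\}$ contains the cone over the unit vectors with $|u|<\varepsilon$. Sum over the pairs $i\ne j$. ∎

**Lemma 10.** *Assume (S) and let $0<\eta<\alpha$. For a.e. $V$ and all sufficiently small $r>0$, there is a word $u$ with*
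$$\rho_u\ge r,\qquad\frac1{p_u}\int_{K_u}\Theta(x,V)\,d\mu(x)\le r^{\alpha-\eta}. \tag{20}$$

*Proof.* Fix a small $\varepsilon>0$. Choose $V$ at random, and then a uniform unit vector $\theta\in V$. Then $\theta$ is uniform on the sphere. Apply Borel–Cantelli, using (S), Lemma 9, (18) and rotation invariance. For a.e. $(V,\theta)$ there is $C$ such that
$$\operatorname{gap}(O^{-1}\theta)\ge C^{-1}e^{-\varepsilon n},\qquad\|f_{O^{-1}V}\|_2^2\le Ce^{\varepsilon n}\qquad(n\ge0,\ O\in\Gamma_n). \tag{21}$$

Let $z\in K$ be an extreme point of $\operatorname{conv}K$ maximising $\langle\cdot,\theta\rangle$. Then $O_{z|k}\in\Gamma_k$ for every $k$. Put $w=z|n$. If $y\in K\setminus K_w$, and the longest common prefix of $y$ and $z$ has length $k<n$, then
$$\langle z-y,\theta\rangle\ge\rho_{z|k}\operatorname{gap}(O_{z|k}^{-1}\theta)\ge C^{-1}\rho_we^{-\varepsilon n}.$$

Let $\ell(n)\ge0$ be the least integer with $(\max_i\rho_i)^{\ell(n)}\operatorname{diam}K<C^{-1}e^{-\varepsilon n}$. Write $z|(n+\ell(n))=wv$. Every $x\in K_{wv}$ satisfies $\langle z-x,\theta\rangle<C^{-1}\rho_we^{-\varepsilon n}$. Since $\theta\in V$, the compact sets $\pi_VK_{wv}$ and $\pi_V(K\setminus K_w)$ are disjoint. Hence
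$$\Theta(x,V)=\rho_w^\alpha\,\Theta(\sigma^nx,V_w)\qquad(x\in K_{wv}).$$
By (21) and the choice of $\ell(n)$,
$$\frac1{p_{wv}}\int_{K_{wv}}\Theta(x,V)\,d\mu\le\rho_w^\alpha p_v^{-1}\|f_{V_w}\|_2^2\le C\rho_{wv}^\alpha\,\rho_v^{-\alpha-s}e^{\varepsilon n}\le C'\rho_{wv}^{\alpha-C_1\varepsilon}.$$
Here $C'$ is independent of $n$, and $C_1$ depends only on the system and $m$.

Choose $\varepsilon$ with $C_1\varepsilon<\eta$. The lengths $n+\ell(n)$ increase by bounded steps. For small $r$, the last $n$ with $\rho_{wv}\ge r$ therefore has $\rho_{wv}\asymp r$, and $u=wv$ satisfies (20). ∎

**Proof of part 1.** Choose $0<\kappa<1/s$ and $0<\eta<\alpha$ with $\kappa(\alpha-\eta)>\gamma$. Let $\mathcal V_k$ be the Borel set of $V$ for which (20) has a solution with $r=n^{-\kappa}$ for every integer $n\ge k$. Fix one solution $u(n,V)$, say the first in an enumeration of all words. It satisfies
$$|u(n,V)|\le C_0\log n,\qquad p_{u(n,V)}\ge n^{-\kappa s}.$$
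By Lemma 10, $\bigcup_k\mathcal V_k$ has full measure.

The map $(x,V)\mapsto(\sigma x,V_{x|1})$ preserves $d\mu\,dV$. By Birkhoff's theorem, for a.e. $V\in\mathcal V_k$ the set
$$D(x)=\{n:V_{x|n}\in\mathcal V_k\}$$
has positive density for $\mu$-a.e. $x$. Fix such a $V$ with $\nu_V$ absolutely continuous, and fix $N\ge k$.

Reveal the letters of $x$ in order and perform a sequence of trials. The first trial is at the first time $n\ge N$ in $D(x)$. A trial at time $n$ succeeds if the following letters form the word $u(n,V_{x|n})$. The next trial is at the first time in $D(x)$ after $n+C_0\log n$.

Given the past, a trial at time $n$ succeeds with probability at least $n^{-\kappa s}$. Almost surely, the number of trials up to time $M$ is $\gtrsim_x M/\log M$ for large $M$. Since $\kappa s<1$, the conditional probabilities have infinite sum. By Lévy's conditional Borel–Cantelli lemma, some trial succeeds almost surely.

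Stopping at the first success thus partitions almost all of $K$ into cylinders $K_{wu}$, with $n=|w|\ge N$ and $u=u(n,V_w)$. By (20) and Markov's inequality, on at least half of each such cylinder we have
$$\Theta(\sigma^nx,V_{x|n})\le2n^{-\kappa(\alpha-\eta)}. \tag{22}$$
So the event that (22) holds for some $n\ge N$ has relative measure at least $1/2$ in every cylinder of length at most $N$.

Let $N\to\infty$. The event that (22) holds infinitely often has relative measure at least $1/2$ in every cylinder. By martingale convergence it has full measure. Now (19) gives $\liminf n^\gamma J_n=0$ a.e., and Lemma 6 applies. ∎

For the remaining parts put
$$e_\varepsilon(V)=\mu\{x:\Theta(x,V)<\varepsilon\}.$$
This equals $\int_{\{f_V<\varepsilon\}}f_V$ when $\nu_V$ is absolutely continuous. The next lemma is a version of Rapaport's criterion for a single subspace.

**Lemma 11.** *Let $\nu_V$ be absolutely continuous. Suppose that for every $\varepsilon>0$ we have $\limsup_ne_\varepsilon(V_{x|n})>0$ for $\mu$-a.e. $x$. Then $\mathcal P^\alpha(K_t)=\infty$ for $\nu_V$-a.e. $t$.*

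*Proof.* Let $B_N$ be the event that $\Theta(\sigma^nx,V_{x|n})<\varepsilon$ for some $n\ge N$. For $n\ge N$, its conditional probability given $x|n$ is at least $e_\varepsilon(V_{x|n})$. These conditional probabilities converge a.e. to $1_{B_N}$, so $\mu(B_N)=1$. Apply (19) and Lemma 6. ∎

**Proof of part 2.** Since $\alpha>1$, for a.e. $V$ we have $f_V\in H^\beta$ for some $\beta\in(\frac12,1)$. Thus $\|f_V(\cdot+y)-f_V\|_2^2\lesssim|y|^{2\beta}$.

Suppose that $e_\varepsilon(V)=0$ for some $\varepsilon>0$. Then $A=\{f_V>0\}$ satisfies $1_A=\min(f_V/\varepsilon,1)$ a.e., so $|A\triangle(A+y)|\lesssim|y|^{2\beta}$. For every $y\in V$,
$$|A\triangle(A+y)|\le n\,|A\triangle(A+y/n)|\longrightarrow0\qquad(n\to\infty).$$
This is impossible for a bounded set of positive measure. Hence, for a.e. $V$, we have $e_\varepsilon(V)>0$ for all $\varepsilon$. Poincaré recurrence for $(x,V)\mapsto(\sigma x,V_{x|1})$ now gives the hypothesis of Lemma 11 for a.e. $V$. ∎

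**Proof of part 3.** We use [JS, Theorem 1.2]. It applies when $d\ge3$, the rotations generate a dense subgroup of $SO(d)$, and $\mu$ has finite energy of some order in $(m,d)$. It states that every $\nu_V$ is equivalent to Lebesgue measure on $\pi_VK$, and that its Gaussian mollifications at scales $2^{-j}$ converge to $f_V$ in $L^1$, uniformly in $V$.

Fix $\varepsilon>0$. By Lemma 10, or by the proof of part 2, some $V_0$ has $e_\varepsilon(V_0)>0$. The uniform convergence shows that $O\mapsto f_{OV_0}\circ O$ is continuous from $SO(d)$ to $L^1(V_0)$. The function $y\mapsto y1_{\{y<\varepsilon\}}$ is lower semicontinuous on $[0,\infty)$. By Fatou's lemma, $e_\varepsilon$ is therefore bounded away from zero on an open neighbourhood $\mathcal U$ of $V_0$.

A closed subsemigroup of a compact group is a group, so the $O_w^{-1}$ are dense in $SO(d)$. By compactness there is $\ell$ such that every subspace $V'$ has $V'_w\in\mathcal U$ for some word $w$ of length at most $\ell$. Hence, for every $V$, the sequence $V_{x|n}$ visits $\mathcal U$ infinitely often for $\mu$-a.e. $x$. Lemma 11 and the equivalence of measures complete the proof. ∎
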